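\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newcommand{\Rset}{\mathbb{R}}

\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\theoremstyle{remark}
\newtheorem{rem}{REMARK}
\begin{document}

\title{The Factorization Property of Selfdecomposable Measures
from the Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\footnotesize \textbf{ABSTRACT.} Iksanov, Jurek and Schreiber
showed that s-selfdecomposability of a background driving law $\nu$ is exactly
the condition under which $\mathcal{I}(\nu)\ast\nu$ is selfdecomposable, and
that $\mathcal{I}(\nu)\ast\nu=\mathcal{I}(\rho)$ is equivalent to
$\nu=\mathcal{J}(\rho)$. We prove both statements, on any real separable
Banach space, directly from the definitions. Each reduces to the formula
$(r\varphi)'=r\varphi'+\varphi$. The proof does not use the random integral
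representation theorems for the two classes, the composition rules for
$\mathcal{I}$ and $\mathcal{J}$, or any estimate of logarithmic moments.
\medskip

MSC\,2020 \textit{subject classifications.} Primary 60E07; secondary 60B11,
60G51.

}
\end{quote}

\medskip
Abbreviated title:
\begin{center}
FACTORIZATION FROM THE PRODUCT RULE
\end{center}

\medskip
An infinitely divisible law is in the class $L$ when its L\'evy spectral
measure decreases under dilations towards the origin. It is in the class
$\mathcal{U}$ when that measure decreases under shrinking operations. Although
the first family of mappings is linear and the second is not, both move points
along the same rays. At distance $r$ from the origin the first has speed $r$
and the second has speed $1$. We show that this factor $r$ accounts for the
factorization theorem of Iksanov, Jurek and Schreiber (2004), Theorem 1.

The original proof is a short deduction from five results of Jurek (1985).
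These are the representation theorems $L=\mathcal{I}(ID_{\log})$ and
$\mathcal{U}=\mathcal{J}(ID)$, with uniqueness; the passage of the logarithmic
moment from $\mathcal{J}(\rho)$ to $\rho$; the commutativity of $\mathcal{I}$
and $\mathcal{J}$; and the identity
$\mathcal{J}(\rho\ast\mathcal{I}(\rho))=\mathcal{I}(\rho)$. Later Jurek (2008),
Lemmas 1 and 2, obtained the composition rules from Fubini's theorem and
treated the logarithmic moments by direct computation. This gives the simplest
earlier route known to us, and it still needs the two representation theorems
to reach the classes $L$ and $\mathcal{U}$. The same scheme was applied to
generalized s-selfdecomposable laws in Czy\.zewska-Jankowska and Jurek (2011).
The proof below needs none of the five results. In particular, it decides
membership in $L$ or $\mathcal{U}$ without constructing a L\'evy process or an
auxiliary probability measure.

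Section 1 contains the definitions and puts the two defining inequalities in
differential form (Proposition 1). In Section 2 the theorem is read off from
one identity for spectral measures and one differential equation for L\'evy
exponents. Section 3 illustrates the identity on examples. All computations
take place on a half-line, so a Banach space requires no more work than the
real line.

Some of the ingredients are old. Proposition 1 is a weak form of the known
descriptions of $L$ and $\mathcal{U}$ by monotone densities; cf. O'Connor
(1979) and Jurek (1985), Theorems 2.2 and 3.2. Its proof is the usual test of
an excessive measure by the generator of a semigroup. The equation for L\'evy
exponents combines the known inversions of $\mathcal{I}$ and $\mathcal{J}$ by
differentiation; cf. Jurek (2001), Proposition 3, and Jurek (2004),
Corollary 6. Radial derivatives also appear in Theorems 2 and 3 of Iksanov,
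Jurek and Schreiber (2004), which are deduced there from the factorization
theorem. Our contribution is the direct proof of that theorem through
identity (6).

\medskip
\textbf{1. Introduction and notation.} Throughout, $E$ is a real separable
Banach space with dual $E'$ and unit sphere $S$, and $\mathcal{B}_0$ is the
Borel $\sigma$-field of $E\setminus\{0\}$. We write $ID$ for the infinitely
divisible laws on $E$ and $ID_{\log}$ for those which integrate
$\log(1+\|x\|)$. The notation $\mu=[a,R,M]$ lists the shift, the Gaussian
covariance and the L\'evy spectral measure of $\mu\in ID$. Spectral measures
are defined on $\mathcal{B}_0$, are finite outside every neighborhood of $0$,
and add under convolution. The L\'evy exponent of $\mu$ is denoted by
$\log\hat\mu$. It determines $\mu$, and for $y\in E'$ the function
$t\mapsto\log\hat\mu(ty)$ is continuous and vanishes at $t=0$. For these facts
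cf. Araujo and Gin\'e (1980), Chapter 3.

For $c,t>0$ and $x\ne0$ put
\[
T_cx=cx,\qquad U_tx=\max(\|x\|-t,0)\,\frac{x}{\|x\|},
\]
and let $T_cM$ and $U_tM$ be the image measures, restricted to
$\mathcal{B}_0$. As in Jurek (1985) and Iksanov, Jurek and Schreiber (2004),
the class $L$ of \textit{selfdecomposable} laws and the class $\mathcal{U}$ of
\textit{s-selfdecomposable} laws are defined by
\begin{align}
[a,R,M]\in L \quad&\mbox{iff}\quad M\ge T_cM \ \ \mbox{for all } 0<c<1,\\
[a,R,M]\in \mathcal{U}\quad&\mbox{iff}\quad M\ge U_tM\ \ \mbox{for all } t>0.
\end{align}

Let $Y_\nu$ be a L\'evy process such that $Y_\nu(1)$ has law $\nu$. For
$\nu\in ID_{\log}$ and $\rho\in ID$, the laws of the random integrals
\[
\int_{(0,\infty)}e^{-s}\,dY_\nu(s)\qquad\mbox{and}\qquad
\int_{(0,1)}s\,dY_\rho(s)
\]
are denoted by $\mathcal{I}(\nu)$ and $\mathcal{J}(\rho)$, respectively, and
$\nu$ is called the \textit{background driving law} of $\mathcal{I}(\nu)$.
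These laws are infinitely divisible, with exponents
\begin{equation}
\log\widehat{\mathcal{I}(\nu)}(y)=\int_0^1\log\hat\nu(sy)\,\frac{ds}{s},
\qquad
\log\widehat{\mathcal{J}(\rho)}(y)=\int_0^1\log\hat\rho(sy)\,ds ,
\end{equation}
the first integral being convergent at $0$. If $\nu=[a,R,N]$, then the
spectral measure of $\mathcal{I}(\nu)$ is
\begin{equation}
\int_0^1 T_sN\,\frac{ds}{s}.
\end{equation}
Formulas (3) and (4) are instances of the general formulas for the law of the
integral of a deterministic function against a L\'evy process, and (4) is read
off from (3) by the L\'evy--Khintchine formula; cf. Jurek and Vervaat (1983),
and Jurek (1985), Lemma 1.1 and p.~603. The proof of the theorem uses nothing
else about $\mathcal{I}$ and $\mathcal{J}$.

For a spectral measure $M$ and a Borel set $D\subset S$, define a locally
finite measure on $(0,\infty)$ by
\[
M_D(B)=M\{x:\ \|x\|\in B,\ x/\|x\|\in D\}.
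\]
Let $\mathcal{C}$ be the set of nonnegative $C^1$ functions on $\Rset$ whose
support is a compact subset of $(0,\infty)$.

\begin{prop}
Let $\mu=[a,R,M]$, let $D$ range over the Borel subsets of $S$, and let
$\varphi$ range over $\mathcal{C}$. Then:
\begin{itemize}
\item[\em{(i)}] $\mu\in L$ iff $\int r\varphi'(r)\,M_D(dr)\ge0$ for all $D$
and $\varphi$.
\item[\em{(ii)}] $\mu\in\mathcal{U}$ iff $\int\varphi'(r)\,M_D(dr)\ge0$ for
all $D$ and $\varphi$.
\end{itemize}
\end{prop}

\textit{Proof.} Two measures which are finite outside every neighborhood of
$0$ satisfy $M\ge K$ iff $\int\varphi\,dM_D\ge\int\varphi\,dK_D$ for all $D$
and $\varphi$. Indeed, by bounded convergence the latter gives $M\ge K$ on the
sets $\{x: r_1<\|x\|\le r_2,\ x/\|x\|\in D\}$, $0<r_1<r_2<\infty$, and these
form a semiring generating $\mathcal{B}_0$.

For $t\ge0$ put
\[
\varphi_t(r)=\varphi(e^{-t}r),\ \ v(r)=r\ \ \mbox{in (i)};\qquad
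\varphi_t(r)=\varphi(r-t),\ \ v(r)=1\ \ \mbox{in (ii)},
\]
and let $F(t)=\int\varphi_t\,dM_D$. Then (1), respectively (2), says that
$F(t)\le F(0)$ for all $t$, $D$ and $\varphi$. In both cases
$\varphi_t\in\mathcal{C}$ and $\partial_t\varphi_t=-v\varphi_t'$. For bounded
$t$ the supports stay in one compact subset of $(0,\infty)$, so
\begin{equation}
F'(t)=-\int v\,\varphi_t'\,dM_D .
\end{equation}
If $F(t)\le F(0)$ for all $t$, then $F'(0)\le0$, which is the stated
condition. Conversely, that condition applied to $\varphi_t$ gives
$F'(t)\le0$, and hence $F(t)\le F(0)$. \qed

\medskip
\textbf{2. The factorization property of class $L$ distributions.} We can now
prove the theorem of Iksanov, Jurek and Schreiber (2004) in its original
generality.

\begin{thm}
Let $\nu\in ID_{\log}$.
\begin{itemize}
\item[\em{(a)}] $\mathcal{I}(\nu)\ast\nu\in L$ if and only if
$\nu\in\mathcal{U}$.
\item[\em{(b)}] For $\rho\in ID_{\log}$, we have
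$\mathcal{I}(\nu)\ast\nu=\mathcal{I}(\rho)$ if and only if
$\nu=\mathcal{J}(\rho)$.
\end{itemize}
\end{thm}

\textit{Proof.} (a) Let $N$ and $M$ be the spectral measures of $\nu$ and
$\mathcal{I}(\nu)\ast\nu$. By (4), $M=N+\int_0^1T_sN\,ds/s$. For
$\varphi\in\mathcal{C}$ the function $r\varphi'(r)$ is $M_D$-integrable, and
$\int_0^1 r\varphi'(sr)\,ds=\varphi(r)$. Therefore
\begin{equation}
\int r\varphi'(r)\,M_D(dr)
=\int\big[r\varphi'(r)+\varphi(r)\big]\,N_D(dr)
=\int (r\varphi)'(r)\,N_D(dr).
\end{equation}
Multiplication by $r$ maps $\mathcal{C}$ onto $\mathcal{C}$. So $M$ satisfies
the condition in Proposition 1(i) exactly when $N$ satisfies the condition in
Proposition 1(ii).

(b) Fix $y\in E'$ and put $f(t)=\log\hat\nu(ty)$ and $h(t)=\log\hat\rho(ty)$.
By (3), on the ray $\{ty:t>0\}$ the two equalities in (b) read, respectively,
\[
f(t)+\int_0^tf(s)\,\frac{ds}{s}=\int_0^th(s)\,\frac{ds}{s}
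\qquad\mbox{and}\qquad
tf(t)=\int_0^th(s)\,ds .
\]
Since $f$ and $h$ are continuous, either equation forces
$f\in C^1(0,\infty)$. All the terms tend to $0$ as $t\downarrow0$, so nothing
is lost by differentiating. Thus each equation is equivalent to
\[
f\in C^1(0,\infty)\quad\mbox{and}\quad tf'(t)+f(t)=h(t),\ \ t>0.
\]
As $y$ is arbitrary, (b) follows. \qed

\medskip
\begin{rem}
Suppose that $\nu\in\mathcal{U}\cap ID_{\log}$. By (a), the law
$\mathcal{I}(\nu)\ast\nu$ is selfdecomposable. Every such law has a unique
background driving law $\rho\in ID_{\log}$; cf. Jurek and Vervaat (1983). By
(b), $\nu=\mathcal{J}(\rho)$. So the representation of $\nu$ by $\mathcal{J}$
and the logarithmic moment of $\rho$, from which the original proof starts,
are now consequences.
\end{rem}

\begin{rem}
For $\beta>0$, let $M$ be the spectral measure of
$\mathcal{I}(\nu)^{\ast\beta}\ast\nu$. Then the first equality in (6) becomes
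\[
\int r\varphi'\,dM_D=\int(r\varphi'+\beta\varphi)\,dN_D .
\]
Repeat the proof of Proposition 1(i) with
$F(t)=e^{-\beta t}\int\varphi(e^{-t}r)\,N_D(dr)$. It shows that the right-hand
side is nonnegative for all $D$ and $\varphi$ iff $N\ge c^\beta T_cN$ for all
$0<c<1$. Hence
\[
\mathcal{I}(\nu)^{\ast\beta}\ast\nu\in L\quad\mbox{iff}\quad
N\ge c^\beta T_cN\ \ \mbox{for all } 0<c<1 .
\]
For $\beta=1$ this is the spectral form of the equation
$\nu=T_c\nu^{\ast c}\ast\nu_c$, $\nu_c\in ID$, by which $\mathcal{U}$ is often
defined. The same argument therefore serves for that definition. Other values
of $\beta$ correspond to the classes $\mathcal{U}_\beta$ of Jurek (1988).
\end{rem}

\medskip
\textbf{3. Examples.} We show what (6) says when there are densities.

\textbf{A.} On any Banach space, let $\nu\in ID_{\log}$ have a spectral
measure with $N_D(dr)=\sigma(D)p(r)\,dr$, where $\sigma$ is a nonzero finite
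measure on $S$ and $p\in C^1(0,\infty)$. By (4), the spectral measure of
$\mathcal{I}(\nu)\ast\nu$ satisfies
\[
M_D(dr)=\sigma(D)\,\frac{k(r)}{r}\,dr,\qquad
k(r)=rp(r)+\int_r^\infty p(u)\,du .
\]
After an integration by parts, (6) is the equality $k'(r)=rp'(r)$. Thus $k$ is
nonincreasing exactly when $p$ is, and this is Theorem 1(a) in the present
case.

\textbf{B.} On the real line $S=\{-1,1\}$. The first two examples are treated
in Section 3 of Iksanov, Jurek and Schreiber (2004).

1. \textit{Gamma distributions.} The gamma law with shape $\alpha$ and rate
$\lambda$ is driven by the compound Poisson law with $\sigma=\delta_1$ and
$p(r)=\alpha\lambda e^{-\lambda r}$. Here
$k(r)=\alpha(1+\lambda r)e^{-\lambda r}$, and both functions decrease.

2. \textit{L\'evy's stochastic area.} Let $\hat\nu(t)=\exp(1-t\coth t)$, so
that $\mathcal{I}(\nu)$ has the characteristic function $t/\sinh t$. The
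expansion $1-t\coth t=-\sum_{n\ge1}2t^2/(t^2+n^2\pi^2)$ gives
$\sigma=\delta_{-1}+\delta_1$ and
\[
p(r)=\sum_{n\ge1}n\pi e^{-n\pi r},\qquad
k(r)=\sum_{n\ge1}(1+n\pi r)e^{-n\pi r}.
\]
Both functions decrease. Hence $(t/\sinh t)\exp(1-t\coth t)$, which is the
characteristic function of a conditioned stochastic area (cf. L\'evy (1951)),
belongs to a class $L$ distribution.

3. \textit{A law without the factorization property.} Take the compound
Poisson law $\nu$ with $\sigma=\delta_1$ and $p(r)=re^{-r}$. Then
$k(r)=(1+r+r^2)e^{-r}$. Both functions increase on $(0,1)$, so
$\nu\notin\mathcal{U}$ and $\mathcal{I}(\nu)\ast\nu\notin L$.

\medskip
\begin{center}
\textbf{REFERENCES}
\end{center}

\noindent A. Araujo and E. Gin\'e (1980). \textit{The Central Limit Theorem
for Real and Banach Valued Random Variables.} Wiley, New York.

\smallskip\noindent A. Czy\.zewska-Jankowska and Z. J. Jurek (2011).
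Factorization property of generalized s-selfdecomposable measures and class
$L^f$ distributions. \textit{Theory Probab. Appl.} \textbf{55};
arXiv:0812.2129.

\smallskip\noindent A. M. Iksanov, Z. J. Jurek and B. M. Schreiber (2004). A
new factorization property of the selfdecomposable probability measures.
\textit{Ann. Probab.} \textbf{32}, 1356--1369; arXiv:1009.3545.

\smallskip\noindent Z. J. Jurek (1985). Relations between the
s-selfdecomposable and selfdecomposable measures. \textit{Ann. Probab.}
\textbf{13}, 592--608.

\smallskip\noindent Z. J. Jurek (1988). Random integral representations for
classes of limit distributions similar to L\'evy class $L_0$. \textit{Probab.
Theory Related Fields} \textbf{78}, 473--490.

\smallskip\noindent Z. J. Jurek (2001). Remarks on the selfdecomposability and
new examples. \textit{Demonstratio Math.} \textbf{34}, 241--250.

\smallskip\noindent Z. J. Jurek (2004). The random integral representation
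hypothesis revisited: new classes of s-selfdecomposable laws. In
\textit{Abstract and Applied Analysis} (Hanoi, 2002), World Scientific,
495--514; arXiv:1307.7253.

\smallskip\noindent Z. J. Jurek (2008). A calculus on L\'evy exponents and
selfdecomposability on Banach spaces. \textit{Probab. Math. Statist.}
\textbf{28}; arXiv:0811.3752.

\smallskip\noindent Z. J. Jurek and W. Vervaat (1983). An integral
representation for selfdecomposable Banach space valued random variables.
\textit{Z. Wahrsch. Verw. Gebiete} \textbf{62}, 247--262.

\smallskip\noindent P. L\'evy (1951). Wiener's random function, and other
Laplacian random functions. \textit{Proc. Second Berkeley Symp. Math. Statist.
Probab.}, Univ. California Press, Berkeley.

\smallskip\noindent T. A. O'Connor (1979). Infinitely divisible distributions
with unimodal L\'evy spectral functions. \textit{Ann. Probab.} \textbf{7},
494--499.

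\end{document}
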